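\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fr}{\mathfrak}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
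\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE On minimal homogeneous submanifolds of Euclidean and hyperbolic space in arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We show that a minimal homogeneous submanifold of Euclidean or hyperbolic space, of dimension large in terms of its codimension $p$, is totally geodesic or else a cylinder or a rotation submanifold over a core whose dimension is bounded in terms of $p$ alone. In particular, a minimal homogeneous Einstein submanifold $M^n$ with $n>6p$ is totally geodesic. The proof rests on a rigidity theorem for pairs of minimal immersions in which only one of the two codimensions is restricted.

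\medskip
\noindent{\bf Mathematics Subject Classification:} 53C42, 53C40, 53C30, 53C24.

\noindent{\bf Keywords:} Isometric immersion, minimal submanifolds, homogeneous manifolds, rigidity.
}
\end{quote}

\section{Introduction}

A connected Riemannian manifold $M^n$ is \textsl{homogeneous} when any point can be moved to any other by an isometry. Let $f\colon M^n\to\Q^N_c$ be an isometric immersion of such a manifold into the simply connected space form of curvature $c$. Composing $f$ with the isometries of $M^n$ produces further isometric immersions. If these are all congruent to $f$, the submanifold is an orbit of a group of ambient isometries and is called \textsl{extrinsically homogeneous}. In general they need not be congruent, and this is the main difficulty of the subject.

Homogeneous hypersurfaces were studied in \cite{NT,Ta}, and submanifolds of codimension two in \cite{CN}. These works rely on rigidity theorems to compare $f$ with its translates. The theorem of do Carmo and Dajczer \cite{CD} used in codimension two is stated for codimension at most five, and the lemma on flat bilinear forms behind it is false beyond that range \cite{DF}.

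Minimal orbits are understood in every codimension. They are totally geodesic in Euclidean space \cite{DS1} and in hyperbolic space \cite{DO}; for complex hyperbolic space see \cite{CDV}. Di Scala \cite{DS2} asked whether an intrinsic hypothesis is enough. The case $c<0$ of his question was added in \cite{GV}.

\begin{conj}[\cite{DS2,GV}]
For $c\le 0$, the only minimal submanifolds of $\Q^N_c$ that are locally homogeneous or Einstein are the totally geodesic ones.
\end{conj}

The conjecture is known for surfaces \cite{Br}, for K\"ahler submanifolds of Euclidean space \cite{DS2}, and for Einstein submanifolds of codimension two \cite{Ma}. Guimar\~aes and Van der Veken \cite{GV} proved it for homogeneous submanifolds $M^n$ of $\Hy^{n+2}$ with $n\ge5$. We know of no earlier result on general homogeneous submanifolds of higher codimension.

Here we treat all codimensions at once. Recall that the \textsl{first normal space} at a point is the span of the values of the second fundamental form, so its dimension is at most the codimension. A solvable Lie group is \textsl{completely solvable} if all operators $\ad X$ have real eigenvalues. We set
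\[
d(p)=\tfrac12\,3p\,(3p+1).
\]

\begin{maintheorem}
Let $f\colon M^n\to\Q^N_c$, $c\in\{0,-1\}$, be a minimal isometric immersion of a simply connected homogeneous manifold that is not totally geodesic. Let $p$ be the dimension of its first normal space at some point. Then there are an integer $m\ge0$ and a homogeneous manifold $M_0$ with
\[
n-m=\dim M_0\le d(p)
\]
for which the following holds.
\begin{enumerate}[(i)]
\item If $c=0$, then $M^n=M_0\times\R^m$ and $f=f_0\times\mathrm{id}$ is a cylinder.
\item If $c=-1$, then $M^n$ is a warped product $M_0\times_\rho\R^m$. If moreover $m\ge2$, then $f$ is a parabolic rotation submanifold: in a half-space model $\R^m\times\R^{N-m-1}\times(0,\infty)$ of $\Hy^N$,
\[
f(x,z)=\bigl(z,\phi(x),1/\rho(x)\bigr).
\]
\end{enumerate}
The bound $d(p)$ can be replaced by $9p/2$ if a solvable group of isometries is transitive on $M^n$, and by $3p$ if a completely solvable one is.
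\end{maintheorem}

We call $M_0$ the \textsl{core}. When the flat factor can be controlled, the conjecture follows in each codimension for all but finitely many dimensions.

\begin{corollary}\label{cor:main}
Let $f\colon M^n\to\Q_c^{n+p}$, $c\le0$, be a minimal isometric immersion of a homogeneous manifold that is not totally geodesic.
\begin{enumerate}[(a)]
\item If $M^n$ is Einstein, then $n\le6p$, and $n\le3p$ when $c=0$.
\item If $c=0$ and the universal cover of $M^n$ has no Euclidean factor, then $n\le d(p)$.
\item If $c<0$ and a unimodular group of isometries is transitive on $M^n$, then $n\le d(p)$.
\end{enumerate}
\end{corollary}

These results do not settle the conjecture. The cores are not excluded, and we cannot decide, for instance, whether $\Hy^3$ is a minimal submanifold of some $\R^N$. Any solution has to use that $N$ is finite, since there are counterexamples in infinite-dimensional hyperbolic space \cite{MP}. Our proof also needs completeness, so it does not cover the locally homogeneous case. For $p=2$ and $c<0$ the theorem of \cite{GV} is sharper than ours. Its last step rules out a warped product over a surface, of the kind that appears in (ii).

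The main tool is a rigidity theorem that holds for all minimal immersions, homogeneous or not. It puts no restriction on the codimension of the second immersion.

\begin{theorem}\label{thm:rigid}
Let $f\colon M^n\to\Q_c^{N}$ and $f'\colon M^n\to\Q_c^{N'}$, $c\in\R$, be minimal isometric immersions of a connected manifold, with second fundamental forms $\alpha$ and $\beta$. Let $p$ be the dimension of the first normal space of $f$ at $x$. Then there is a subspace $L\subset T_xM$ of codimension at most $2p$ such that
\begin{equation}\label{eq:agree}
\ip{\beta(u,X)}{\beta(v,Y)}=\ip{\alpha(u,X)}{\alpha(v,Y)}\qquad\text{for all } u,v\in L,\ X,Y\in T_xM.
\end{equation}
If in addition the shape operator of $f$ in every nonzero normal direction at $x$ has rank greater than $4p$, then $f'=i\circ f$ for a totally geodesic embedding $i\colon\Q_c^N\to\Q_c^{N'}$.
\end{theorem}

The bound $2p$ is optimal. For hypersurfaces, rigidity against minimal immersions of any codimension is due to Barbosa, Dajczer and Jorge \cite{BDJ}. Our proof does not use flat bilinear forms. It combines an estimate for partial transposes, familiar in quantum information theory (cf.\ \cite{WH}), with a variational choice of inner product modelled on those of Barthe \cite{Ba} and Forster \cite{Fo}.

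To prove the Main Theorem, we use Theorem~\ref{thm:rigid} to compare one immersion with the direct sum of the translates of another. It follows that a subalgebra of Killing fields of codimension at most $3p$ does not raise the order of the high derivatives of the immersion. This subalgebra is a variant of the Fernando--Kac subalgebra of a module \cite{Fe}. It acts compactly, up to Killing fields that extend to the ambient space, and negativity of the Ricci curvature then bounds its dimension.

Section~\ref{sec:pre} collects the background material. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:rigid}, the Main Theorem and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:pre}

Let $c\in\{0,-1\}$. We view $\Q^N_c$ inside a flat space $\E$, which is $\R^N$ if $c=0$ and the Lorentz space $\R^{N,1}$ if $c=-1$. A minimal isometric immersion $f\colon M^n\to\Q^N_c$ with second fundamental form $\alpha$ satisfies
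\begin{equation}\label{eq:hess}
\Hess f=\alpha-c\,\ip{\cdot}{\cdot}f,\qquad \Delta f=-nc\,f,
\end{equation}
where $\Delta$ is the Laplacian. For an orthonormal basis $\{e_j\}$ the Gauss equation gives
\begin{equation}\label{eq:ric}
\Ric(X,X)=c(n-1)|X|^2-\sum_j|\alpha(X,e_j)|^2 .
\end{equation}
Hence, if one minimal isometric immersion of $M^n$ into a space form of curvature $c$ is totally geodesic, all of them are. We call $f$ \emph{full} if its image lies in no proper totally geodesic submanifold. Homogeneous metrics are complete and real analytic, so in the homogeneous case $f$ is real analytic by \eqref{eq:hess}.

\begin{lemma}\label{lem:compact}
Let $f\colon M^n\to\Q_c^N$ be a minimal isometric immersion and let $g_j$ be a sequence of isometries of $M^n$. There are isometries $B_j$ of $\Q^N_c$ such that a subsequence of $B_j\circ f\circ g_j$ converges smoothly on compact sets to a minimal isometric immersion.
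\end{lemma}

\begin{proof}
Fix $o\in M^n$ and choose $B_j$ so that $B_jf(g_jo)$ does not depend on $j$. The maps $B_j\circ f\circ g_j$ are $1$-Lipschitz, hence uniformly bounded on compact sets. They all solve the linear elliptic equation in \eqref{eq:hess}, so interior estimates apply.
\end{proof}

For a group $G$ of isometries with Lie algebra $\fr g$, we write $X^*$ for the Killing field induced by $X\in\fr g$. If $G$ is transitive, then $|X^*(go)|=|(\Ad_{g^{-1}}X)^*(o)|$. Thus $X^*$ has bounded length whenever the orbit $\Ad(G)X$ is bounded. We will use the following form of Bochner's theorem.

\begin{lemma}\label{lem:bochner}
Let $G$ act transitively by isometries on $M_0$. Let $\psi$ be a function on $M_0$ with $G$-invariant gradient such that $\Ric-\Hess\psi$ is negative definite. If $X\in\fr g$ and $X^*$ has bounded length, then $X^*=0$.
\end{lemma}

\begin{proof}
Put $\xi=X^*$. Since $[\xi,\nabla\psi]=0$, we have $\frac12\ip{\nabla\psi}{\nabla|\xi|^2}=\Hess\psi(\xi,\xi)$. Bochner's formula and homogeneity give an $\varepsilon>0$ with
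\[
\tfrac12\bigl(\Delta|\xi|^2+\ip{\nabla\psi}{\nabla|\xi|^2}\bigr)=|\nabla\xi|^2-(\Ric-\Hess\psi)(\xi,\xi)\ge\varepsilon|\xi|^2 .
\]
The curvature and $|\nabla\psi|$ are bounded, so Omori's maximum principle \cite{Om} yields $\sup|\xi|^2=0$.
\end{proof}

The next lemma is the Euclidean counterpart of \cite[Proposition 3.1]{GV}, and it is also proved with the splitting tensor.

\begin{lemma}\label{lem:split}
Let $f\colon M^n\to\R^N$ be a minimal isometric immersion of a simply connected homogeneous manifold. Then $M^n=M_0\times\R^m$ and $f=f_0\times\mathrm{id}$, where $M_0$ has negative Ricci curvature. The isometries of $M^n$ preserve this splitting.
\end{lemma}

\begin{proof}
By \eqref{eq:ric}, the relative nullity $\cD=\ker\alpha$ is the kernel of the Ricci tensor. It is therefore an invariant distribution, autoparallel and with complete leaves. Let $\gamma\colon\R\to M^n$ be a geodesic in a leaf, and define $C(t)$ on $\cD^\perp$ by $C(t)X=-(\nabla_XT)^{\cD^\perp}$, where $T$ is a section of $\cD$ extending $\gamma'(t)$. In parallel frames along $\gamma$ one has $C'=C^2$ and $A_\xi'=A_\xi C$ for the shape operators restricted to $\cD^\perp$; see \cite[\S7.2]{DT}. Hence $A_\xi(t)J(t)=A_\xi(0)$ with $J(t)=I-tC(0)$.

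The operator $P=-\Ric|_{\cD^\perp}$ is the sum of the $A_\xi^2$ over an orthonormal normal frame, so $J(t)^TP(t)J(t)=P(0)$. The eigenvalues of $P$ are positive and constant. Thus $J(t)$ is bounded, which forces $C(0)=0$. It follows that $\cD^\perp$ is autoparallel as well, so $\cD$ is parallel and $M^n$ splits by de Rham's theorem. Finally, $f_*\cD$ is a constant subspace of $\R^N$ because $\cD$ is parallel and $\cD=\ker\alpha$.
\end{proof}

In the hyperbolic case we need the following theorem and a standard consequence of it.

\begin{theorem}[Theorem 1.1 in \cite{DO}]\label{thm:DO}
A connected Lie subgroup of $\mathrm{SO}(k,1)$ that acts irreducibly on $\R^{k,1}$ equals $\mathrm{SO}_0(k,1)$.
\end{theorem}

\begin{lemma}\label{lem:subalg}
A subalgebra $\fr l\subset\fr{so}(N,1)$ fixes a point of $\Hy^N$, or fixes a point at infinity, or contains $\fr{so}(U)$ as an ideal for some Lorentzian subspace $U$ of dimension at least three.
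\end{lemma}

\begin{proof}
Let $U$ be minimal among the invariant subspaces containing a timelike vector. If $\dim U=1$, there is a fixed point. Suppose that $U$ has a proper invariant subspace $U'\ne0$. By minimality, neither $U'$ nor its orthogonal space in $U$ contains a timelike vector. Then $U'\cap U'^\perp$ is an invariant null line, that is, a fixed point at infinity.

In the remaining case $U$ is irreducible and $\dim U\ge3$. By Theorem~\ref{thm:DO}, the algebra $\fr l\subset\fr{so}(U)\oplus\fr{so}(U^\perp)$ projects onto the noncompact simple algebra $\fr{so}(U)$. So it cannot embed in the compact algebra $\fr{so}(U^\perp)$. Hence $\fr l\cap\fr{so}(U)$ is a nonzero ideal of $\fr{so}(U)$, and is all of it.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first prove the rigidity theorem. Then we apply it to the derivatives of a homogeneous immersion, and discuss the Euclidean and the hyperbolic case in turn.

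\subsection{The Gauss equation determines most of the second fundamental form}

Let $V$ be a Euclidean space of dimension $n$ and $S$ a symmetric $4$-linear form on $V$. For a subspace $L\subset V$, define a symmetric bilinear form on $L\otimes V$ by
\[
S_L(u\otimes X,v\otimes Y)=S(u,X,v,Y).
\]
We write $\ind(L)$ for the largest dimension of a subspace on which $S_L$ is negative definite.

\begin{proposition}\label{prop:quartic}
Suppose that $S$ is trace-free, and let $q=\ind(V)$. Then $S_L=0$ for some subspace $L\subset V$ of codimension at most $2q$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,\frac12)$ with $q<\varepsilon(2q+1)$. Among the subspaces that minimize $\ind(L)-\varepsilon\dim L$, choose one, $L$, of least dimension. Comparison with $V$ gives $\varepsilon\codim L\le q$, so $\codim L\le2q$. Put $\ell=\dim L$ and $r=\ind(L)$. By the choice of $L$,
\begin{equation}\label{eq:stable}
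r-\ind(L')<\varepsilon(\ell-\dim L')\qquad\text{for every subspace } L'\subsetneq L .
\end{equation}
We assume that $S_L\neq0$ and derive a contradiction in three steps.

\smallskip
\emph{Step 1: choice of an inner product on $L$.} An inner product $h$ on $L$, together with the given one on $V$, turns $S_L$ into a self-adjoint operator $S_h$ on $L\otimes V$. Since $S$ is trace-free, $\tr S_h=0$ for every $h$. In particular $r\ge1$. Let $\Lambda(h)$ be the product of the absolute values of the $r$ negative eigenvalues of $S_h$. The signature of $S_h$ does not depend on $h$, so $\Lambda$ is smooth. If $\phi_1,\dots,\phi_r$ is a basis of a subspace on which $S_L$ is negative definite, then the min-max principle and Hadamard's inequality give
\begin{equation}\label{eq:minmax}
\Lambda(h)\ \ge\ \frac{\det\bigl(-S_L(\phi_a,\phi_b)\bigr)}{\det\bigl(\ip{\phi_a}{\phi_b}_h\bigr)}\ \ge\ \frac{\det\bigl(-S_L(\phi_a,\phi_b)\bigr)}{\prod_a|\phi_a|_h^2}.
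\end{equation}

Fix an inner product $h_0$ on $L$ and take determinants relative to it. We claim that
\[
\Phi(h)=\log\Lambda(h)+\varepsilon\log\det h
\]
attains a minimum on the closed set $\{h\ge h_0\}$. Let $h_\nu$ be a sequence in this set, with eigenvalues $1\le t_1\le\dots\le t_\ell$ depending on $\nu$, such that $t_\ell\to\infty$. It suffices to show that $\Phi(h_\nu)\to\infty$ along a subsequence. We may assume that $h_\nu$ has the $h_0$-orthonormal eigenbasis $O_\nu u_1,\dots,O_\nu u_\ell$, where the $u_i$ are fixed and the $h_0$-orthogonal maps $O_\nu$ tend to the identity.

Let $L_i=\operatorname{span}\{u_1,\dots,u_i\}$ and $r_i=\ind(L_i)$, with $r_0=0$. Every negative definite subspace is contained in one of maximal dimension. So we can choose $\phi_1,\dots,\phi_r$ such that, for each $i$, the first $r_i$ of them form a basis of a negative definite subspace of $L_i\otimes V$. Apply \eqref{eq:minmax} to the vectors $(O_\nu\otimes I)\phi_a$. The numerator tends to a positive limit, and for $a\le r_i$ the squared $h_\nu$-length of the $a$-th vector is at most $t_i|\phi_a|_{h_0}^2$. With $t_0=1$ and a constant $C$, we obtain for large $\nu$
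\[
\Phi(h_\nu)+C\ \ge\ \sum_{i=1}^{\ell}(\varepsilon-r_i+r_{i-1})\log t_i=\sum_{i=0}^{\ell-1}\bigl(\varepsilon(\ell-i)-(r-r_i)\bigr)\log\frac{t_{i+1}}{t_i}.
\]
All coefficients in the last sum are positive by \eqref{eq:stable}, and all logarithms are nonnegative. So the sum is at least a positive multiple of $\log t_\ell$, which proves the claim.

\smallskip
\emph{Step 2: the negative eigenvectors are spread out.} Let $h$ be a minimum point. Using orthonormal bases of $(L,h)$ and $V$, we identify $L\otimes V$ with the space of $\ell\times n$ matrices. Let $\{Z_\mu\}$ be an orthonormal eigenbasis of $S_h$ with eigenvalues $\lambda_\mu$, ordered so that $\lambda_1,\dots,\lambda_r$ are the negative ones.

For $y\in\R^\ell$ and $s\ge0$, the inner product $h_s=I+s\,yy^T$ satisfies $h_s\ge h\ge h_0$, and $S_{h_s}=(h_s\otimes I)^{-1}S_h$. First-order perturbation of the eigenvalues gives
\[
0\le\frac{d}{ds}\Big|_{s=0}\Phi(h_s)=-\sum_{a=1}^r|y^TZ_a|^2+\varepsilon|y|^2 .
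\]
That is,
\begin{equation}\label{eq:marginal}
\sum_{a=1}^rZ_aZ_a^T\le\varepsilon I .
\end{equation}

\smallskip
\emph{Step 3: partial transposition.} The components of $S_L$ are $S_{ij,kl}=\sum_\mu\lambda_\mu(Z_\mu)_{ij}(Z_\mu)_{kl}$, where $i,k$ refer to $L$ and $j,l$ to $V$. Since $S$ is symmetric, $S_{ij,kl}=S_{il,kj}$. Therefore
\[
\lambda_a=\sum_{i,j,k,l}S_{il,kj}(Z_a)_{ij}(Z_a)_{kl}=\sum_\mu\lambda_\mu\tr\bigl((Z_\mu^TZ_a)^2\bigr).
\]
Every real square matrix $B$ satisfies $|\tr B^2|\le\tr BB^T$. Together with \eqref{eq:marginal}, this gives
\[
\sum_{a=1}^r|\lambda_a|\le\sum_\mu|\lambda_\mu|\,\tr\Bigl(Z_\mu^T\Bigl(\sum_{a=1}^rZ_aZ_a^T\Bigr)Z_\mu\Bigr)\le\varepsilon\sum_\mu|\lambda_\mu|=2\varepsilon\sum_{a=1}^r|\lambda_a| .
\]
The last equality holds because $\tr S_h=0$. This contradicts $2\varepsilon<1$.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $\alpha\colon V\times V\to W$ and $\beta\colon V\times V\to W'$ be trace-free symmetric bilinear maps into Euclidean spaces that solve the Gauss equation for the same curvature tensor. If the values of $\alpha$ span a space of dimension $p$, then \eqref{eq:agree} holds for some subspace $L\subset V$ of codimension at most $2p$.
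\end{proposition}

\begin{proof}
Set
\[
S(X,Y,Z,T)=\ip{\beta(X,Y)}{\beta(Z,T)}-\ip{\alpha(X,Y)}{\alpha(Z,T)}.
\]
The two Gauss equations say that $S$ is symmetric in all four arguments. It is trace-free because $\alpha$ and $\beta$ are. The form $S_V$ is nonnegative on the kernel of $\alpha\colon V\otimes V\to W$, which has codimension $p$. So $\ind(V)\le p$, and Proposition~\ref{prop:quartic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The first assertion is Proposition~\ref{prop:gauss}. Now assume the rank condition. It implies $N=n+p$, and it holds on a neighborhood of $x$, where we work from now on. A symmetric form of rank greater than $4p$ does not vanish on any subspace of codimension at most $2p$. So the values of $\alpha$ on any such subspace span the normal space $W$ of $f$.

By \eqref{eq:agree}, there is a linear isometric embedding $\iota$ of $W$ into the normal space of $f'$ with $\beta(u,v)=\iota\alpha(u,v)$ for $u,v\in L$. With $S$ as above, $S(u,v,X,Y)=S(u,X,v,Y)=0$. This means that $\beta-\iota\alpha$ is orthogonal to $\iota(W)$. By minimality, the scalar curvature determines the length of the second fundamental form, so $|\beta|=|\alpha|$. Hence $\beta=\iota\alpha$, and this identity shows that $\iota$ is smooth.

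Put $\theta_X=\nabla^\perp_X\circ\iota-\iota\circ\nabla^\perp_X$. The Codazzi equations give $\theta_X\alpha(Y,Z)=\theta_Y\alpha(X,Z)$. If $Y$ and $Z$ lie in $\ker\alpha(X,\cdot)$, a subspace of codimension at most $p$, then $\theta_X\alpha(Y,Z)=0$. These vectors $\alpha(Y,Z)$ span $W$, so $\theta_X=0$. By the fundamental theorem of submanifolds, $f'=i\circ f$ near $x$ for a totally geodesic embedding $i$. Both sides solve the linear elliptic equation $\Delta u=-nc\,u$, so they agree everywhere by unique continuation.
\end{proof}

\begin{remark}
Let $f$ be a product of $p$ minimal surfaces in $\R^3$, and let $f'$ be the product of their conjugates. At a point where no factor is flat, $S=-\operatorname{Re}\sum_jz_j^4$ in suitable complex coordinates. Then \eqref{eq:agree} forces $L=0$, which has codimension exactly $2p$.
\end{remark}

\subsection{A subalgebra of small codimension acts compactly}\label{sub:module}

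Let $f$, $M^n$ and $p$ be as in the Main Theorem. Let $o$ be a point where the first normal space has dimension $p$, and let $V=T_oM$. Fix a connected Lie group $G$ of isometries that is transitive on $M^n$. For $X\in\fr g$ put $\bar X=X^*(o)\in V$.

Among all minimal isometric immersions of $M^n$ into space forms of curvature $c$, choose one, $\tilde f\colon M^n\to\Q_c^{\tilde N}\subset\E$, with $\tilde N$ as small as possible. Then $\tilde f$ is full, and so is every limit obtained from it by Lemma~\ref{lem:compact}. By \eqref{eq:ric}, it is not totally geodesic.

Define $F\colon G\to\E$ by $F(g)=\tilde f(go)$, and let $\fr g$ act on functions on $G$ by left-invariant vector fields. If $\tilde\alpha_g$ denotes the second fundamental form of $\tilde f\circ g$ at $o$, then \eqref{eq:hess} gives
\begin{equation}\label{eq:XYF}
(XYF)(g)=\tilde\alpha_g(\bar X,\bar Y)-c\ip{\bar X}{\bar Y}F(g)+(ZF)(g).
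\end{equation}
Here $Z\in\fr g$ is any element with $\bar Z=\nabla_{\bar Y}X^*$; in particular $Z$ does not depend on $g$. Let $\cM_k$ be the finite-dimensional space of maps $G\to\E$ spanned by all $X_1\cdots X_jF$ with $0\le j\le k$ and $X_i\in\fr g$.

\begin{proposition}\label{prop:h}
There is a subalgebra $\fr h\subset\fr g$ of codimension at most $3p$ such that $\fr h\cM_k\subset\cM_k$ for all large $k$.
\end{proposition}

\begin{proof}
Let $\cP=\bigoplus_k\cP_k$ be the symmetric algebra of $V$. Commutators lower the order of a derivative, and $XF=0$ when $\bar X=0$. So the rule $\bar X_1\cdots\bar X_k\mapsto X_1\cdots X_kF$ defines surjective linear maps $\cP_k\to\cM_k/\cM_{k-1}$, whose kernels form a homogeneous ideal $I\subset\cP$. Consider its saturation and the corresponding subspace of $\fr g$,
\[
J=\{a\in\cP: a\cP_k\subset I\text{ for some }k\},\qquad \fr h=\{X\in\fr g:\bar X\in J\}.
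\]
The inclusion $\bar X\cP_k\subset I$ is equivalent to $X\cM_k\subset\cM_k$, and if it holds for $k$, it holds for $k+1$. Thus $\fr h$ consists of those $X$ that preserve $\cM_k$ for all large $k$. It is a subalgebra, and one threshold for $k$ serves for all of its elements.

It remains to show that $J\cap V$ has codimension at most $3p$ in $V$. We may assume $J\ne\cP$. No nonzero element of $\cP/J$ is annihilated by all of $V$. So each of the finitely many associated primes of $\cP/J$ meets $V$ in a proper subspace, and there is a $w\in V$ that is not a zero divisor on $\cP/J$. Let
\[
V_w=\{v\in V:\tilde\alpha_g(v,w)=0\text{ for all }g\in G\}.
\]
If $v\in V_w$, then $vw\in I$ by \eqref{eq:XYF}, and hence $v\in J$. Thus $V_w\subset J\cap V$.

Finitely many elements $g_1,\dots,g_s$ suffice to define $V_w$. The bilinear map
\[
\beta=s^{-1/2}(\tilde\alpha_{g_1},\dots,\tilde\alpha_{g_s}),
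\]
with values in the orthogonal sum of the normal spaces, is trace-free and solves the Gauss equation of $M^n$ at $o$. Apply Proposition~\ref{prop:gauss} to $\beta$ and the second fundamental form $\alpha$ of $f$ at $o$. We get a subspace $L$ of codimension at most $2p$ with $|\beta(v,w)|=|\alpha(v,w)|$ for $v\in L$. Therefore $V_w$ contains $L\cap\ker\alpha(\cdot,w)$, which has codimension at most $3p$.
\end{proof}

Let $H\subset G$ be the connected subgroup with Lie algebra $\fr h$.

\begin{proposition}\label{prop:e}
There is an ideal $\fr e\subset\fr g$ with the following properties.
\begin{enumerate}
\item The group $\Ad(H)$ preserves a norm on $\fr g/\fr e$.
\item For every $X\in\fr e$ there is a unique Killing field $\hat X$ of $\Q_c^{\tilde N}$ with $\tilde f_*X^*=\hat X\circ\tilde f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cN$ be the span of all $X_1\cdots X_jF$ with $j\ge1$. If $c=-1$, then $F\in\cN$, as one sees by taking the trace of \eqref{eq:XYF}. Since $\tilde f$ is full and analytic, the vectors $u(g)$ with $u\in\cN$ span $\E$ for every $g\in G$.

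Let $\cG_k$ be the span of the real functions $\ip{u}{u'}$ with $u,u'\in\cN\cap\cM_k$, and let $\cG=\bigcup_k\cG_k$. The value of such a function at $g$ is an inner product of derivatives of $\tilde f\circ g$ at $o$. It is unchanged by ambient isometries, so all functions in $\cG$ are bounded by Lemma~\ref{lem:compact}. We give $\cG$ the supremum norm. By the Leibniz rule, $\fr g\cG_k\subset\cG_{k+1}$, and $\fr h\cG_k\subset\cG_k$ for large $k$. Let $\fr e$ be the annihilator of the $\fr g$-module $\cG$, which is an ideal.

Fix $k$ so large that $\fr h$ preserves $\cG_k$ and $\cG_{k+1}$, and that $\fr e$ is the annihilator of $\cG_k$. These spaces are finite-dimensional, so they are preserved by the right translations $R_h$ with $h\in H$, which act isometrically. Since $R_hYR_h^{-1}=\Ad_hY$, the operator norm of $Y\colon\cG_k\to\cG_{k+1}$ is an $\Ad(H)$-invariant norm on $\fr g/\fr e$. This proves (1).

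If $X\in\fr e$, every function in $\cG$ takes the same value at the identity $1$ and at $\exp tX$. So there is a unique linear isometry $B_t$ of $\E$, smooth in $t$, with $B_tu(1)=u(\exp tX)$ for all $u\in\cN$. By analyticity, $\tilde f\circ\exp tX-B_t\circ\tilde f$ is constant, and it vanishes if $c=-1$. Differentiation at $t=0$ gives $\hat X$, which is unique because $\tilde f$ is full.
\end{proof}

\subsection{The ambient space is Euclidean}

In this case negative Ricci curvature leaves no room for ambient symmetries.

\begin{proposition}\label{prop:euclid}
If $c=0$ and $M^n$ has negative Ricci curvature, then $\fr e=0$.
\end{proposition}

\begin{proof}
Let $X\in\fr e$ and write $\hat X(z)=Bz+b$. Differentiating $\tilde f_*X^*=B\tilde f+b$, we find that $\tilde\alpha(X^*,Y)$ is the normal part of $B\tilde f_*Y$. By \eqref{eq:ric},
\[
-\Ric(X^*,X^*)=\sum_j|\tilde\alpha(X^*,e_j)|^2\le\tr B^TB .
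\]
So $X^*$ has bounded length, and it vanishes by Lemma~\ref{lem:bochner} with $\psi=0$.
\end{proof}

\subsection{The ambient space is hyperbolic}

Now let $c=-1$. We regard $X\mapsto\hat X$ as an injective homomorphism $\fr e\to\fr{so}(\tilde N,1)$. The ideal $\fr e$ is responsible for the flat factor.

\begin{lemma}\label{lem:radius}
For each $X\in\fr e$, the eigenvalues of $\widehat{\Ad_gX}$ are bounded independently of $g\in G$.
\end{lemma}

\begin{proof}
For $Z\in\fr e$ and $u\in\cN$ we have $u(\exp(tZ)g)=e^{t\hat Z}u(g)$, because this holds for $F$ and left-invariant fields commute with left translations. Taking $Z=\Ad_gX$, we obtain
\begin{equation}\label{eq:Xu}
(Xu)(g)=\widehat{\Ad_gX}\,u(g).
\end{equation}
Let $g_j$ be any sequence in $G$. By Lemma~\ref{lem:compact}, after passing to a subsequence, there are Lorentz transformations $B_j$ such that $B_ju(g_j)$ converges for every $u\in\cN$. The limit immersion is full, so these limits span $\E$. Choose elements of $\cN$ whose limits form a basis. By \eqref{eq:Xu}, the map $B_j\widehat{\Ad_{g_j}X}B_j^{-1}$ sends $B_ju(g_j)$ to $B_j(Xu)(g_j)$, so it converges as well.
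\end{proof}

\begin{proposition}\label{prop:hyp}
The manifold $M^n$ is a warped product $M_0\times_\rho\R^m$, $m\ge0$, with the following properties.
\begin{enumerate}
\item If $m\ge1$, then $\nabla\log\rho$ is a $G$-invariant field of constant length $\tau\le1$, and $\Delta\rho=n\rho$ on $M^n$. There is a normal field $\tilde\eta$ with $|\tilde\eta|^2=1-\tau^2$ such that
\begin{equation}\label{eq:eta}
\tilde\alpha(X,Y)=\ip XY\tilde\eta\qquad\text{for } X\text{ tangent to }\R^m\text{ and all }Y.
\end{equation}
\item The group $G$ acts transitively by isometries on $M_0$, and Lemma~\ref{lem:bochner} applies to this action with $\psi=m\log\rho$.
\item The ideal $\fr e$ acts trivially on $M_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:subalg} to $\hat{\fr e}$, and first exclude its third alternative. Suppose that $\fr s$ is an ideal of $\fr e$ with $\hat{\fr s}=\fr{so}(U)$. Since $\fr s=[\fr s,\fr s]$, it is an ideal of $\fr g$. Let $\{X_a\}$ be a basis of $\fr s$ that is orthonormal for its Killing form, with signs $\epsilon_a$. The function
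\[
\sum_a\epsilon_a|X_a^*|^2=-\Bigl\langle\sum_a\epsilon_a\hat X_a^2\,\tilde f,\tilde f\Bigr\rangle
\]
is $G$-invariant, hence constant. The Casimir operator $\sum_a\epsilon_a\hat X_a^2$ is a nonzero scalar on $U$ and vanishes on $U^\perp$. So the component $f^\perp$ of $\tilde f$ in the spacelike space $U^\perp$ has constant length. Then
\[
0=\tfrac12\Delta|f^\perp|^2=n|f^\perp|^2+|df^\perp|^2,
\]
so $f^\perp=0$ and $U=\E$. All ambient Killing fields are then tangent to $\tilde f$. Thus $n=\tilde N$ and $\tilde f$ is totally geodesic, which is false.

Therefore $\hat{\fr e}$ fixes a point of $\Hy^{\tilde N}$ or a point at infinity. In the first case, put $\sigma(X)=\hat X\in\fr{so}(\tilde N)$. In the second, choose a half-space model with the fixed point at $\infty$. Then $\hat X$ acts on the boundary as $z\mapsto\mu z+Rz+b$ with $R$ skew-symmetric, and we put $\sigma(X)=(\mu,R)$. The eigenvalues of $\hat X$ are $\pm\mu$ and those of $R$. In both cases $\sigma$ is linear, and Lemma~\ref{lem:radius} shows that
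\[
\|X\|=\sup_{g\in G}|\sigma(\Ad_gX)|
\]
is finite. It is an $\Ad(G)$-invariant seminorm on $\fr e$. Its kernel $\fr a$ is an ideal of $\fr g$, and we let $m=\dim\fr a$. If $m=0$, we take $M_0=M^n$ and $\rho=1$, and (2) follows from \eqref{eq:ric}.

Suppose that $m\ge1$. Then we are in the second case, and $\hat{\fr a}$ consists of the translations along a subspace $\R^m$ of the boundary. Write $\tilde f=(z,\phi,y)$, with $z\in\R^m$ and $y>0$ the height. The map $z\colon M^n\to\R^m$ is equivariant under $\exp\fr a$. Hence $M^n=M_0\times\R^m$ with $M_0=z^{-1}(0)$, the maps $\phi$ and $y$ depend only on the point of $M_0$, and the metric is the warped product with $\rho=1/y$.

The group $G$ normalizes $\exp\fr a$, so it acts transitively by isometries on the orbit space $M_0$. For $X\in\fr a$, the length $|X^*|$ is a constant multiple of $\rho$, and $|X^*|\circ g=|(\Ad_{g^{-1}}X)^*|$. Thus $\rho\circ g$ is a constant multiple of $\rho$, and $\nabla\log\rho$ is $G$-invariant. Since $1/y$ is the restriction of a linear function on $\E$, we have $\Delta\rho=n\rho$. The ambient gradient $\bar\nabla\log y$ has length one, and a translation field $\hat X$ satisfies
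\[
\bar\nabla_Y\hat X=-(Y\log y)\hat X+\ip{\hat X}{Y}\bar\nabla\log y .
\]
This gives \eqref{eq:eta}, with $\tilde\eta$ the normal part of $\bar\nabla\log y$, and proves (1).

For a unit vector $v$ tangent to $M_0$, the warped product formula for the Ricci tensor and \eqref{eq:ric} give
\[
(\Ric_{M_0}-\Hess\psi)(v,v)=\Ric_M(v,v)+m(v\log\rho)^2\le-(n-1)+m\tau^2 .
\]
We have $m\le n-1$ because $M^n$ is not flat. If $m=n-1$ and $\tau=1$, then \eqref{eq:eta} and minimality force $\tilde\alpha=0$. So $m\tau^2<n-1$, which proves (2).

Finally, for any $m$, the orbit $\Ad(G)X$ of an element $X\in\fr e$ is bounded modulo $\fr a$, and $\fr a$ acts trivially on $M_0$. So $X$ induces a Killing field of bounded length on $M_0$. It vanishes by (2), which proves (3).
\end{proof}

The decomposition was found with the auxiliary immersion $\tilde f$. We now transfer it to $f$.

\begin{proposition}\label{prop:rot}
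If $m\ge2$, then $f$ is a parabolic rotation submanifold as in the Main Theorem.
\end{proposition}

\begin{proof}
Let $X,X'$ be orthonormal vectors tangent to $\R^m$. Comparing the Gauss equations of $f$ and $\tilde f$, and using \eqref{eq:ric} and \eqref{eq:eta}, we get
\[
\ip{\alpha(X,X)}{\alpha(X',X')}-|\alpha(X,X')|^2=1-\tau^2=\sum_j|\alpha(X,e_j)|^2=\sum_j|\alpha(X',e_j)|^2 .
\]
By the Cauchy--Schwarz inequality, $|\alpha(X,X)|^2=1-\tau^2$ and $\alpha(X,Y)=0$ for all $Y\perp X$. Thus $\alpha$ satisfies \eqref{eq:eta} with a normal field $\eta$ of squared length $1-\tau^2$.

Let $z_1,\dots,z_m$ be the coordinates of $\R^m$. Consider the maps into $\R^{N,1}$ given by
\[
E_i=\rho^{-1}f_*\partial_{z_i},\qquad \nu=\rho\,(f+\eta-f_*\nabla\log\rho).
\]
The $E_i$ are orthonormal, and $\nu$ is a null vector orthogonal to them, with $\ip{\nu}{f}=-\rho$. In a warped product,
\[
\nabla_Y\partial_{z_i}=(Y\log\rho)\partial_{z_i}-\ip{\partial_{z_i}}{Y}\nabla\log\rho .
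\]
Together with \eqref{eq:hess}, this yields $dE_i=\nu\,dz_i$. Hence $d\nu\wedge dz_i=0$ for all $i$, and $\nu$ is constant because $m\ge2$. So the vectors $a_i=E_i-z_i\nu$ are constant, orthonormal and orthogonal to $\nu$, and $\ip{a_i}{f}=\rho z_i$.

Take a half-space model whose height is $y=-1/\ip{\nu}{\cdot}$ and whose first $m$ coordinates are $y\ip{a_i}{\cdot}$. In this model $f=(z,\phi,1/\rho)$. Since $|\partial_{z_i}|=\rho$, the map $\phi$ does not depend on $z$.
\end{proof}

\subsection{Proof of the Main Theorem}

Choose $G$ solvable or completely solvable if such a transitive group is given. If $c=0$, Lemma~\ref{lem:split} gives the decomposition in (i). The immersion $f_0$ has the same first normal spaces as $f$, and $G$ induces a transitive group on $M_0$. So we may apply Subsection~\ref{sub:module} to $f_0$ and this group, and then $\fr e=0$ by Proposition~\ref{prop:euclid}. If $c=-1$, Propositions~\ref{prop:hyp} and~\ref{prop:rot} give the decomposition in (ii). It remains to bound $\dim M_0$.

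Let $\fr g_0$ be the quotient of $\fr g$ that acts effectively on $M_0$. In both cases $\fr g_0$ is a quotient of $\fr g/\fr e$, and none of its nonzero elements induces a Killing field of bounded length. By Proposition~\ref{prop:e}, the group $\Ad(H)$ is bounded on $\fr g_0$, so it preserves an inner product. Let $\fr h_0$ be the image of $\fr h$ and write $\fr g_0=\fr h_0\oplus\fr p$ orthogonally. By Proposition~\ref{prop:h},
\[
b:=\dim\fr p\le3p .
\]

Let $\fr z$ be the kernel of the representation $\fr h_0\to\fr{so}(\fr p)$. It is an ideal of $\fr h_0$ that commutes with $\fr p$. So it is an ideal of $\fr g_0$, on which all of $\fr g_0$ acts by skew-symmetric maps. Its elements therefore have bounded $\Ad(G)$-orbits and induce Killing fields of bounded length. Hence $\fr z=0$, and $\fr h_0$ embeds in $\fr{so}(b)$. We conclude that
\[
\dim M_0\le\dim\fr g_0=b+\dim\fr h_0\le\tfrac12\,b(b+1)\le d(p).
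\]

If $G$ is solvable, then $\fr h_0$ is a solvable subalgebra of $\fr{so}(b)$. It is then abelian, of dimension at most $b/2$, and $\dim M_0\le9p/2$. If $G$ is completely solvable, each $X\in\fr h_0$ acts on $\fr p$ by a skew-symmetric map with real eigenvalues, that is, by zero. So $\fr h_0=\fr z=0$ and $\dim M_0\le3p$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

We rescale so that $c\in\{0,-1\}$ and pass to the universal cover, which carries the same Lie algebra of Killing fields. The first normal spaces have dimension at most $p$. Part (b) is immediate from the Main Theorem.

For (c), take $G$ unimodular and suppose that $m\ge1$. By Proposition~\ref{prop:hyp}, the invariant field $\nabla\log\rho$ has divergence $n-\tau^2>0$. But the divergence of an invariant field is $\pm\tr\ad Y$, where $Y$ is the corresponding element of a reductive complement in $\fr g$, and this trace vanishes. So $m=0$.

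For (a), note that \eqref{eq:ric} gives a constant $\kappa>0$ with $\sum_j|\tilde\alpha(X,e_j)|^2=\kappa|X|^2$ for all $X$, and that the Einstein constant is negative. By the theorems of B\"ohm and Lafuente \cite{BL2,BL1}, such a homogeneous Einstein manifold is a solvmanifold. By the work of Lauret \cite{La} and Heber \cite{He}, it is isometric to a completely solvable group with a left-invariant metric. Hence $\dim M_0\le3p$.

If $c=0$, then $m=0$ because the Ricci curvature is negative. If $c=-1$ and $m\ge1$, then \eqref{eq:eta} shows that $|\tilde\eta|^2=\kappa$. Summing over an orthonormal basis $\{e_j\}$ of $TM_0$ and using minimality, we get
\[
m\sqrt\kappa=|m\tilde\eta|=\Bigl|\sum_j\tilde\alpha(e_j,e_j)\Bigr|\le\sqrt\kappa\,\dim M_0 .
\]
Thus $n\le2\dim M_0\le6p$. \qed

\begin{thebibliography}{99}

\bibitem{BDJ} J.~L.~M. Barbosa, M. Dajczer and L.~P. Jorge, Rigidity of minimal immersions in space forms, \emph{Math. Ann.} 267 (1984), 433--437.

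\bibitem{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{BL1} C. B\"ohm and R.~A. Lafuente, Homogeneous Einstein metrics on Euclidean spaces are Einstein solvmanifolds, \emph{Geom. Topol.} 26 (2022), 899--936.

\bibitem{BL2} C. B\"ohm and R.~A. Lafuente, Non-compact Einstein manifolds with symmetry, \emph{J. Amer. Math. Soc.} 36 (2023), 591--651.

\bibitem{Br} R.~L. Bryant, Minimal surfaces of constant curvature in $S^n$, \emph{Trans. Amer. Math. Soc.} 290 (1985), 259--271.

\bibitem{CD} M. do Carmo and M. Dajczer, Conformal rigidity, \emph{Amer. J. Math.} 109 (1987), 963--985.

\bibitem{CN} H.~P. de Castro and M.~H. Noronha, Codimension two homogeneous submanifolds of space forms, \emph{Note Mat.} 21 (2002/03), 83--97.

\bibitem{CDV} \'A. Cidre-D\'iaz and M. Dom\'inguez-V\'azquez, Minimal homogeneous submanifolds of complex hyperbolic spaces, arXiv:2605.10274.

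\bibitem{DF} M. Dajczer and L.~A. Florit, A counterexample to a conjecture on flat bilinear forms, \emph{Proc. Amer. Math. Soc.} 132 (2004), 3703--3704.

\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Universitext, Springer, 2019.

\bibitem{DS1} A.~J. Di Scala, Minimal homogeneous submanifolds in Euclidean spaces, \emph{Ann. Global Anal. Geom.} 21 (2002), 15--18.

\bibitem{DS2} A.~J. Di Scala, Minimal immersions of K\"ahler manifolds into Euclidean spaces, \emph{Bull. London Math. Soc.} 35 (2003), 825--827.

\bibitem{DO} A.~J. Di Scala and C. Olmos, The geometry of homogeneous submanifolds of hyperbolic space, \emph{Math. Z.} 237 (2001), 199--209.

\bibitem{Fe} S.~L. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, \emph{Trans. Amer. Math. Soc.} 322 (1990), 757--781.

\bibitem{Fo} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002), 612--625.

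\bibitem{GV} F. Guimar\~aes and J. Van der Veken, On minimal homogeneous submanifolds of the hyperbolic space up to codimension two, arXiv:2406.12664.

\bibitem{He} J. Heber, Noncompact homogeneous Einstein spaces, \emph{Invent. Math.} 133 (1998), 279--352.

\bibitem{La} J. Lauret, Einstein solvmanifolds are standard, \emph{Ann. of Math.} 172 (2010), 1859--1877.

\bibitem{Ma} Y. Matsuyama, Minimal Einstein submanifolds with codimension two, \emph{Tensor (N.S.)} 52 (1993), 61--68.

\bibitem{MP} N. Monod and P. Py, An exotic deformation of the hyperbolic space, \emph{Amer. J. Math.} 136 (2014), 1249--1299.

\bibitem{NT} T. Nagano and T. Takahashi, Homogeneous hypersurfaces in Euclidean spaces, \emph{J. Math. Soc. Japan} 12 (1960), 1--7.

\bibitem{Om} H. Omori, Isometric immersions of Riemannian manifolds, \emph{J. Math. Soc. Japan} 19 (1967), 205--214.

\bibitem{Ta} T. Takahashi, Homogeneous hypersurfaces in spaces of constant curvature, \emph{J. Math. Soc. Japan} 22 (1970), 395--410.

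\bibitem{WH} R.~F. Werner and A.~S. Holevo, Counterexample to an additivity conjecture for output purity of quantum channels, \emph{J. Math. Phys.} 43 (2002), 4353--4357.

\end{thebibliography}

\end{document}
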